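\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Moduli of the Special McKay quiver]{A short moduli construction for the Special McKay correspondence}
\author{Claude}
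\date{Autonomous unpublished manuscript}

\begin{abstract}
Craw and Wemyss proved that the minimal resolution of the singularity of type $\frac1r(1,a)$ is a fine moduli space of representations of the bound Special McKay quiver. We give a short, elementary proof that verifies the universal property directly, by one induction on monomials. It needs no list of the arrows or relations of the quiver, and it uses neither the $G$-Hilbert scheme nor any homological algebra.
\end{abstract}

\maketitle

\section{Introduction}
Let $G\subset\GL(2,\kk)$ be a finite abelian group and let $X$ be the minimal resolution of $\mathbb{A}^2_\kk/G$. Ito--Nakamura~\cite{ItoNakamura} and Kidoh~\cite{Kidoh} identified $X$ with the $G$-Hilbert scheme, which carries one tautological line bundle for each character of $G$. When $G\subset\SL(2,\kk)$, these bundles induce the derived equivalence of Kapranov--Vasserot~\cite{KV}. In general one should keep only $L_0=\OO_X$ and the bundles $L_1,\dots,L_\ell$ dual to the exceptional curves, which correspond to the special representations of Wunram~\cite{Wunram}. The bound quiver of sections $(Q,R)$ of this shorter list, in the sense of Craw--Smith~\cite{CrawSmith}, is the \emph{bound Special McKay quiver}. This article gives a new proof of the following result of Craw~\cite[Theorem~1.1]{Craw}, found independently by Wemyss~\cite{Wemyss}.

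\begin{theorem}
\label{thm:main}
For a finite abelian subgroup $G\subset\GL(2,\kk)$, let $(Q,R)$ be the bound Special McKay quiver and set $\vartheta=(-\ell,1,\dots,1)$. Then $X$ is the fine moduli space $\mathcal{M}_\vartheta(Q,R)$ of $\vartheta$-stable representations of $(Q,R)$ of dimension vector $(1,\dots,1)$, and the tautological bundle is $\VV:=\bigoplus_{0\le i\le\ell}L_i$.
\end{theorem}

The proof rests on one feature of the toric charts $\Spec\kk[\xi,\eta]$ of $X$: the coordinates are ratios $\xi=x^{\alpha'}/y^{\beta'}$ and $\eta=y^{\beta}/x^{\alpha}$, but their product is a monomial with positive exponents. In a family of stable representations, a monomial $m$ that labels a path out of vertex $0$ defines a section $[m]$. Locally on the base, for a suitable chart, there are functions $\lambda,\mu$ such that
\begin{equation}
\label{eqn:three}
[x^{\alpha'}]=\lambda[y^{\beta'}],\qquad [y^{\beta}]=\mu[x^{\alpha}],\qquad\text{and consequently}\qquad[\xi\eta]=\lambda\mu.
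\end{equation}
Write $m=g\xi^s\eta^t$, where $g$ generates the relevant bundle $L_i$ on the chart. If $s>t$ then $x^{\alpha'}$ divides $m$, and the first equation removes a factor of $\xi$. If $s<t$ then the second removes a factor of $\eta$, and if $s=t$ then the third removes all that is left. Hence $[m]=\lambda^s\mu^t[g]$, which says that the family is the pullback of $\VV$ along $(\lambda,\mu)$.

Theorem~\ref{thm:main} is of interest because of the next result, due in essence to Van den Bergh~\cite{VDB} (see \cite[Theorem~1.2]{Craw}). It is not used in our proof of Theorem~\ref{thm:main}, but we recall in the last section how it follows from the same description of the bundles.

\begin{theorem}
\label{thm:derived}
Let $\operatorname{mod}(A)$ be the category of finitely generated right modules over $A=\End(\VV)$. The functor $\RHom(\VV,-)\colon D^b(\Coh(X))\to D^b(\operatorname{mod}(A))$ is an equivalence.
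\end{theorem}

The proofs of Theorem~\ref{thm:main} known to us are of two kinds. Those of the first kind work with generators and relations. Wemyss~\cite{Wemyss} computes a presentation of $A$ and solves the relations chart by chart. Craw~\cite{Craw} embeds $X$ in a multigraded linear series, obtains enough information on the arrows and relations from the McKay quiver (using \cite{BKR,Kidoh} and the minimal generators of $\kk[x,y]^G$), and then eliminates variables. Those of the second kind are homological, and they apply far more widely than ours. Karmazyn~\cite{Karmazyn} treats all rational surface singularities by means of Van den Bergh's equivalence and perverse sheaves, while Craw--Ito--Karmazyn~\cite[Proposition~4.2]{CIK} give another proof for all quotient surface singularities.

Several of our ingredients are borrowed. The open cover in Lemma~\ref{lem:cover} is the one used by Craw and Wemyss, and the statement of Lemma~\ref{lem:twogens} is Wunram's. The emphasis on the moduli functor comes from \cite{Karmazyn,CIK}. Equations \eqref{eqn:three} have the form of the equations of a $G$-cluster (see \cite{Kidoh} and \cite[Section~3]{Ito}), and reducing monomials by such equations is a standard way to study the $G$-Hilbert scheme \cite{Nakamura}. Our contribution is to observe that this reduction never leaves the trivial and special characters. It can therefore be carried out inside a representation of $(Q,R)$, where it replaces the embedding, the study of arrows and relations, and the elimination.

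\medskip
\noindent\textbf{Conventions.}
The field $\kk$ is algebraically closed of characteristic zero, and $0\in\NN$. Schemes are defined over $\kk$ and need not be reduced. A \emph{monomial} is $x^by^c$ with $b,c\in\NN$; we say \emph{Laurent monomial} when negative exponents are allowed.

\section{Background}
\subsection{Toric charts and line bundles}
\label{sec:toric}
Diagonalise $G$. The objects in Theorem~\ref{thm:main} depend only on the toric surface $\mathbb{A}^2_\kk/G$, so as in \cite{Craw} we may divide out the quasireflections and take $G$ to be cyclic of type $\frac1r(1,a)$ with $\gcd(a,r)=1$. Grade $S=\kk[x,y]$ by $\ZZ/r\ZZ$, with $\deg x=1$ and $\deg y=a$, so that $S_0=S^G$.

We use the Jung--Hirzebruch description of $X$, for which see \cite[Section~2.6]{Fulton}. The fan of $X$ subdivides the positive quadrant in the lattice $N=\ZZ^2+\ZZ\cdot\frac1r(1,a)$. Its rays have primitive generators $v_i=\frac1r(\beta_i,\alpha_i)$, where
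\begin{equation}
\label{eqn:monotone}
0=\alpha_0<\alpha_1<\dots<\alpha_{\ell+1}=r,\qquad r=\beta_0>\beta_1>\dots>\beta_{\ell+1}=0,
\end{equation}
and each pair $v_j,v_{j+1}$ is a basis of $N$. Since $v_i\in N$, both $x^{\alpha_i}$ and $y^{\beta_i}$ have degree $\alpha_i$. Let $D_i$ be the toric divisor defined by $v_i$; the exceptional curves are $D_1,\dots,D_\ell$. For $0\le j\le\ell$, the complement in $X$ of the divisors $D_k$ with $k\ne j,j+1$ is the chart
\[
U_j=\Spec\kk[\xi_j,\eta_j],\qquad \xi_j=x^{\alpha_{j+1}}/y^{\beta_{j+1}},\quad \eta_j=y^{\beta_j}/x^{\alpha_j}.
\]
Here $\xi_j,\eta_j$ form a basis of the group of Laurent monomials of degree $0$. By \eqref{eqn:monotone}, the product
\[
\zeta_j:=\xi_j\eta_j=x^{\alpha_{j+1}-\alpha_j}y^{\beta_j-\beta_{j+1}}
\]
is a monomial divisible by $xy$.

For $0\le i\le\ell$, consider the subsheaf $L_i=\OO_Xx^{\alpha_i}+\OO_Xy^{\beta_i}$ of the constant sheaf $\kk(x,y)$. The order of $x^{\alpha_i}/y^{\beta_i}$ along $D_k$ is $(\alpha_i\beta_k-\beta_i\alpha_k)/r$, which has the sign of $i-k$. Therefore $L_i$ is a line bundle, generated on $U_j$ by
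\[
g_{i,j}:=\begin{cases}x^{\alpha_i}&\text{if }i\le j,\\ y^{\beta_i}&\text{if }i>j,\end{cases}
\]
and its sections $x^{\alpha_i}$ and $y^{\beta_i}$ have zero sets $\bigcup_{k<i}D_k$ and $\bigcup_{k>i}D_k$ respectively. In particular,
\begin{equation}
\label{eqn:chart}
U_j\text{ is precisely the locus where none of the sections }g_{0,j},\dots,g_{\ell,j}\text{ vanishes.}
\end{equation}
We have $L_0=\OO_X$. For $i\neq0$, the bundle $L_i$ has degree one on $D_i$, where $[x^{\alpha_i}:y^{\beta_i}]$ is a coordinate, and it is trivial on the other exceptional curves. Thus $L_0,\dots,L_\ell$ are the bundles of \cite[Section~3.2]{Craw}.

\subsection{Families of stable representations}
\label{sec:families}
Let $(Q,R)$ be a quiver with relations on the vertex set $\{0,\dots,\ell\}$. A \emph{family} $W$ of representations of dimension vector $(1,\dots,1)$ over a scheme $Z$ consists of line bundles $W_0,\dots,W_\ell$ on $Z$, with a map $W_i\to W_k$ for each arrow from $i$ to $k$, such that the relations $R$ hold. As usual, we remove the freedom to tensor by a line bundle on $Z$ by requiring that $W_0=\OO_Z$ and that isomorphisms be the identity on $W_0$.

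A family is \emph{$\vartheta$-stable} if $\sum_i\vartheta_i\dim W_i'>0$ for every proper nonzero subrepresentation $W'$ of every fibre. For $\vartheta=(-\ell,1,\dots,1)$, this inequality fails exactly when $W'_0\ne0$. Stability therefore means that each $W_i$ is generated by the images of $1\in W_0$ along the paths from $0$ to $i$. It follows that there is at most one isomorphism between two stable families.

The \emph{fine moduli space} $\mathcal{M}_\vartheta(Q,R)$ is the scheme that represents the functor of isomorphism classes of stable families, and its universal family is the \emph{tautological bundle}. King~\cite[Proposition~5.3]{King} constructs such spaces as GIT quotients, but we need only the definition.

\section{The bound Special McKay quiver via monomials}
\subsection{Maps between the line bundles}
We begin with a direct proof of a result of Wunram~\cite{Wunram}.

\begin{lemma}
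\label{lem:twogens}
For $0\le i\le\ell$, every monomial $m$ of degree $\alpha_i$ is divisible by $x^{\alpha_i}$ or by $y^{\beta_i}$. That is, $S_{\alpha_i}=S_0x^{\alpha_i}+S_0y^{\beta_i}$.
\end{lemma}
\begin{proof}
Since $\zeta_i,\eta_i$ form a basis of the Laurent monomials of degree $0$, there are $p,q\in\ZZ$ with
\[
m=x^{\alpha_i}\zeta_i^p\eta_i^q=\zeta_i^p\,(x^{\alpha_i})^{1-q}\,(y^{\beta_i})^{q}.
\]
One of $1-q$ and $q$ is at most $0$, which forces $p\ge0$ because $xy$ divides $\zeta_i$. The other is at least $1$, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem:hom}
For $0\le i,k\le\ell$ we have $\Hom(L_i,L_k)=S_{\alpha_k-\alpha_i}$, acting by multiplication.
\end{lemma}
\begin{proof}
An element of $S_{\alpha_k-\alpha_i}$ multiplies $x^{\alpha_i}$ and $y^{\beta_i}$ into $S_{\alpha_k}$, so it maps $L_i$ to $L_k$ by Lemma~\ref{lem:twogens}. Conversely, a map $L_i\to L_k$ is multiplication by a rational function that lies in $(g_{k,j}/g_{i,j})\,\kk[\xi_j,\eta_j]$ for every $j$. This function is a Laurent polynomial of degree $\alpha_k-\alpha_i$. Taking $j=0$ shows that it involves no negative power of $x$, and taking $j=\ell$ does the same for $y$.
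\end{proof}

From now on, $(Q,R)$ is the bound quiver of sections of $(L_0,\dots,L_\ell)$. Its arrows are the irreducible torus-invariant maps between these bundles, and $R$ identifies two paths with the same ends when they define the same map. By Lemma~\ref{lem:hom}, the torus-invariant maps $L_i\to L_k$ are the monomials of degree $\alpha_k-\alpha_i$. Each of them factors into irreducible maps, by induction on the total degree, so it labels a path from $i$ to $k$, and this path is unique modulo $R$. Giving a family on line bundles $W_0=\OO_Z,W_1,\dots,W_\ell$ is therefore the same as giving an $\OO_Z$-linear map $W_i\to W_k$, written $w\mapsto m\cdot w$, for all $i,k$ and every monomial $m$ of degree $\alpha_k-\alpha_i$, subject to
\begin{equation}
\label{eqn:action}
1\cdot w=w\qquad\text{and}\qquad n\cdot(m\cdot w)=(nm)\cdot w.
\end{equation}
This is all that we use about $(Q,R)$. In particular, we never ask which monomials are arrows.

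\subsection{The special representations}
In \cite[Section~4.2]{Craw}, a character $d$ is called \emph{special} if the $S_0$-module $S_d$ has exactly two minimal generators. The quiver is also described there in terms of the tautological bundles on the $G$-Hilbert scheme that belong to the trivial and special characters, where that scheme is identified with $X$ by \cite{Kidoh}. The next lemma shows that the two descriptions agree. It is not needed in the rest of the article.

\begin{lemma}
The special characters are $\alpha_1,\dots,\alpha_\ell$, and the corresponding tautological bundles on the $G$-Hilbert scheme are $L_1,\dots,L_\ell$.
\end{lemma}
\begin{proof}
For $0<d<r$, choose $0<e<r$ with $ae\equiv d \bmod r$. Both $x^d$ and $y^e$ are minimal generators of $S_d$, so $\alpha_1,\dots,\alpha_\ell$ are special by Lemma~\ref{lem:twogens}. Conversely, the point $\frac1r(e,d)\in N$ lies in a cone of the fan, so it is a sum of vectors $v_i$. Hence $\beta_i\le e$ and $\alpha_i\le d$ for some $i$, and $1\le i\le\ell$ because $d,e<r$. The monomial $x^{d-\alpha_i}y^{\beta_i}\in S_d$ is not divisible by $x^d$. If $d$ is special then it is divisible by $y^e$, which gives $e=\beta_i$ and $d=\alpha_i$.

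The tautological bundle for $\alpha_i$ is the part of degree $\alpha_i$ in the structure sheaf of the universal $G$-cluster. Like $L_i$, it is an invertible quotient of $\OO_X\otimes_{S_0}S_{\alpha_i}$. This sheaf has generic rank one, so in both cases the kernel is the torsion subsheaf.
\end{proof}

\section{The minimal resolution as a fine moduli space}
\subsection{A normal form on each chart}
Let $W$ be a stable family over a scheme $Z$. For a monomial $m$ of degree $\alpha_i$, set $[m]:=m\cdot1\in H^0(W_i)$. If $n$ is a monomial of degree $0$ then $[n]$ is a function on $Z$, and \eqref{eqn:action} together with $\OO_Z$-linearity gives
\begin{equation}
\label{eqn:invariant}
[nm]=m\cdot[n]=[n]\,[m].
\end{equation}
For $0\le j\le\ell$, let $Z_j\subseteq Z$ be the open subscheme where none of $[g_{0,j}],\dots,[g_{\ell,j}]$ vanishes.

\begin{lemma}
\label{lem:cover}
The subschemes $Z_0,\dots,Z_\ell$ cover $Z$.
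\end{lemma}
\begin{proof}
Given $z\in Z$, take the largest $j\le\ell$ such that $[x^{\alpha_j}]$ is nonzero at $z$; there is one because $[x^{\alpha_0}]=1$. For $i\le j$, the section $[x^{\alpha_i}]$ is nonzero at $z$ because $x^{\alpha_j-\alpha_i}$ maps it to $[x^{\alpha_j}]$. For $i>j$, stability provides a monomial $m$ of degree $\alpha_i$ with $[m]$ nonzero at $z$. By Lemma~\ref{lem:twogens} and \eqref{eqn:invariant}, the section $[m]$ is a multiple of $[x^{\alpha_i}]$ or of $[y^{\beta_i}]$. The former vanishes at $z$, so the latter does not. Thus $z\in Z_j$.
\end{proof}

Now fix $j$, and write $g_i,\xi,\eta,\zeta$ for $g_{i,j},\xi_j,\eta_j,\zeta_j$. Both $x^{\alpha_j}$ and $y^{\beta_{j+1}}$ occur among the $g_i$ (if $j=\ell$ then $y^{\beta_{j+1}}=1=g_0$). Hence there are unique functions $\lambda,\mu$ on $Z_j$ satisfying
\begin{equation}
\label{eqn:coordinates}
[x^{\alpha_{j+1}}]=\lambda\,[y^{\beta_{j+1}}]\qquad\text{and}\qquad[y^{\beta_j}]=\mu\,[x^{\alpha_j}].
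\end{equation}

\begin{proposition}
\label{prop:normalform}
If $m=g_i\xi^s\eta^t$ is a monomial and $s,t\in\NN$, then $[m]=\lambda^s\mu^t[g_i]$ on $Z_j$.
\end{proposition}
\begin{proof}
Let $n$ be a monomial whose degree is one of $\alpha_0,\dots,\alpha_\ell$. Applying the monomial $n/x^{\alpha_{j+1}}$ or $n/y^{\beta_j}$ to the corresponding equation in \eqref{eqn:coordinates} gives the rules
\begin{equation}
\label{eqn:rules}
[n]=\lambda\,[n/\xi]\quad\text{if }x^{\alpha_{j+1}}\mid n,\qquad\qquad[n]=\mu\,[n/\eta]\quad\text{if }y^{\beta_j}\mid n,
\end{equation}
where $n/\xi$, respectively $n/\eta$, is again a monomial. The first rule applies to $n=\zeta x^{\alpha_j}$, so
\[
[\zeta]\,[x^{\alpha_j}]=[\zeta x^{\alpha_j}]=\lambda\,[y^{\beta_j}]=\lambda\mu\,[x^{\alpha_j}].
\]
Since $[x^{\alpha_j}]$ generates $W_j$ on $Z_j$, we obtain $[\zeta]=\lambda\mu$.

We now use induction on $|s-t|$. If $s=t$ then $m=g_i\zeta^s$, and \eqref{eqn:invariant} gives $[m]=(\lambda\mu)^s[g_i]$. If $s>t$ then the exponent of $x$ in $m=g_i\zeta^t\xi^{s-t}$ is at least $\alpha_{j+1}$, so the first rule in \eqref{eqn:rules} and the inductive hypothesis give
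\[
[m]=\lambda\,[g_i\xi^{s-1}\eta^t]=\lambda^s\mu^t[g_i].
\]
If $s<t$ then the exponent of $y$ in $m=g_i\zeta^s\eta^{t-s}$ is at least $\beta_j$, and the second rule applies in the same way.
\end{proof}

\begin{example}
For type $\frac17(1,2)$ we have $(\alpha_i)=(0,1,2,7)$ and $(\beta_i)=(7,4,1,0)$. Take $j=1$, so that $(g_0,g_1,g_2)=(1,x,y)$, $\xi=x^2/y$, $\eta=y^4/x$ and $\zeta=xy^3$. The monomial $x^5$ defines a map $W_2\to W_0$, and on $Z_1$ it sends the generator $[y]$ to
\[
[x^5y]=\lambda[x^3y^2]=\lambda^2[xy^3]=\lambda^3\mu,
\]
in agreement with $x^5y=\xi^3\eta$.
\end{example}

\subsection{The family $\VV$ is universal}
By Lemma~\ref{lem:hom}, multiplication of monomials makes $\VV=\bigoplus_iL_i$ a family over $X$. It is stable because each $L_i$ is generated by monomials.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be a stable family over a scheme $Z$. We must show that there is a unique morphism $\varphi\colon Z\to X$ with $\varphi^*\VV\cong W$.

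Suppose first that $Z=Z_j$ for some $j$. Any isomorphism $\varphi^*\VV\to W$ takes $\varphi^*m$ to $[m]$ for every monomial $m$ of degree $\alpha_i$. The sections $\varphi^*g_i$ then vanish nowhere, so $\varphi$ factors through $U_j=\Spec\kk[\xi,\eta]$ by \eqref{eqn:chart}, and \eqref{eqn:coordinates} forces
\[
\varphi^*\xi=\lambda,\qquad\varphi^*\eta=\mu.
\]
This proves uniqueness. For existence, define $\varphi\colon Z\to U_j$ by these two equations, and let $\psi_i\colon\varphi^*L_i\to W_i$ be the isomorphism of line bundles that takes $\varphi^*g_i$ to $[g_i]$. A monomial $m$ of degree $\alpha_i$ is a section of $L_i$, so it has the form $g_i\xi^s\eta^t$ with $s,t\in\NN$. Proposition~\ref{prop:normalform} now says that $\psi_i(\varphi^*m)=[m]$. For every monomial $n$ of degree $\alpha_k-\alpha_i$, it follows that
\[
\psi_k(n\cdot\varphi^*g_i)=\psi_k\bigl(\varphi^*(ng_i)\bigr)=[ng_i]=n\cdot\psi_i(\varphi^*g_i).
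\]
Thus $(\psi_i)$ is an isomorphism of families.

In general, $Z$ is covered by the $Z_j$ by Lemma~\ref{lem:cover}, and the case just treated applies to every open subscheme of every $Z_j$. By uniqueness, the morphisms $Z_j\to X$ agree on overlaps, and they glue to the only possible $\varphi$. The isomorphisms $\varphi^*\VV|_{Z_j}\cong W|_{Z_j}$ also glue, because an isomorphism between stable families is unique.
\end{proof}

\section{The derived equivalence}
We finish with Van den Bergh's argument for Theorem~\ref{thm:derived}, written in terms of the sections $x^{\alpha_i}$ and $y^{\beta_i}$. Call a vector bundle $E$ on $X$ a \emph{generator} if $\RHom(E,K)=0$ implies $K=0$ for $K\in D^-(\Coh(X))$. Since $X$ is projective over an affine variety, with fibres of dimension at most one, two general results apply:
\begin{enumerate}
\item[(i)] if $L$ is an ample, globally generated line bundle, then $\OO_X\oplus L$ is a generator \cite[Lemma~3.2.2]{VDB};
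\item[(ii)] if $E$ is a generator and $\Ext^p(E,E)=0$ for $p>0$, then $\RHom(E,-)$ is an equivalence from $D^b(\Coh(X))$ to $D^b(\operatorname{mod}(\End E))$ \cite[Lemma~3.3]{TU}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
Coherent sheaves on $X$ have no cohomology above degree one, and $H^1(\OO_X)=0$ because toric singularities are rational. The sections $x^{\alpha_i},y^{\beta_i}$ give an exact sequence
\[
0\longrightarrow L_i^{-1}\longrightarrow\OO_X^{\oplus2}\longrightarrow L_i\longrightarrow0,
\]
which remains exact on global sections by Lemmas~\ref{lem:twogens} and~\ref{lem:hom}. Hence $H^1(L_i^{-1})=0$. Each $L_k\otimes L_i^{-1}$ is a quotient of $(L_i^{-1})^{\oplus2}$, so $\Ext^p(\VV,\VV)=0$ for $p>0$.

Set $P_i=L_0\otimes\dots\otimes L_i$. For $1\le i\le\ell$, the section $x^{\alpha_0+\dots+\alpha_{i-1}}$ of $P_{i-1}$ and the section $y^{\beta_i}$ of $L_i$ have no common zero, so they give an exact sequence
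\[
0\longrightarrow\OO_X\longrightarrow P_{i-1}\oplus L_i\longrightarrow P_i\longrightarrow0.
\]
If $\RHom(\VV,K)=0$, then $\RHom(P_\ell,K)=0$ by induction. The bundle $P_\ell$ is globally generated, and it is ample because it has degree one on every exceptional curve. Thus $K=0$ by (i), and (ii) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKR}
T.~Bridgeland, A.~King, and M.~Reid.
\newblock The McKay correspondence as an equivalence of derived categories.
\newblock {\em J. Amer. Math. Soc.}, 14(3):535--554, 2001.

\bibitem{Craw}
A.~Craw.
\newblock The Special McKay correspondence as an equivalence of derived categories.
\newblock {\em Q. J. Math.}, 62(3):573--591, 2011. \texttt{arXiv:0704.3627}.

\bibitem{CIK}
A.~Craw, Y.~Ito, and J.~Karmazyn.
\newblock Multigraded linear series and recollement.
\newblock {\em Math. Z.}, 289:535--565, 2018. \texttt{arXiv:1701.01679}.

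\bibitem{CrawSmith}
A.~Craw and G.~G. Smith.
\newblock Projective toric varieties as fine moduli spaces of quiver representations.
\newblock {\em Amer. J. Math.}, 130(6):1509--1534, 2008.

\bibitem{Fulton}
W.~Fulton.
\newblock {\em Introduction to toric varieties}, volume 131 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 1993.

\bibitem{Ito}
Y.~Ito.
\newblock Special McKay correspondence.
\newblock In {\em Geometry of toric varieties}, volume~6 of {\em S\'emin. Congr.}, pages 213--225. Soc. Math. France, 2002. \texttt{arXiv:math/0111314}.

\bibitem{ItoNakamura}
Y.~Ito and I.~Nakamura.
\newblock Hilbert schemes and simple singularities.
\newblock In {\em New trends in algebraic geometry (Warwick, 1996)}, pages 151--233. Cambridge Univ. Press, 1999.

\bibitem{KV}
M.~Kapranov and E.~Vasserot.
\newblock Kleinian singularities, derived categories and Hall algebras.
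\newblock {\em Math. Ann.}, 316:565--576, 2000.

\bibitem{Karmazyn}
J.~Karmazyn.
\newblock Quiver GIT for varieties with tilting bundles.
\newblock {\em Manuscripta Math.}, 154:91--128, 2017. \texttt{arXiv:1407.5005}.

\bibitem{Kidoh}
R.~Kidoh.
\newblock Hilbert schemes and cyclic quotient surface singularities.
\newblock {\em Hokkaido Math. J.}, 30(1):91--103, 2001.

\bibitem{King}
A.~King.
\newblock Moduli of representations of finite-dimensional algebras.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 45(180):515--530, 1994.

\bibitem{Nakamura}
I.~Nakamura.
\newblock Hilbert schemes of abelian group orbits.
\newblock {\em J. Algebraic Geom.}, 10(4):757--779, 2001.

\bibitem{TU}
Y.~Toda and H.~Uehara.
\newblock Tilting generators via ample line bundles.
\newblock {\em Adv. Math.}, 223(1):1--29, 2010. \texttt{arXiv:0804.4256}.

\bibitem{VDB}
M.~Van~den Bergh.
\newblock Three-dimensional flops and noncommutative rings.
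\newblock {\em Duke Math. J.}, 122(3):423--455, 2004.

\bibitem{Wemyss}
M.~Wemyss.
\newblock Reconstruction algebras of type $A$.
\newblock {\em Trans. Amer. Math. Soc.}, 363(6):3101--3132, 2011. \texttt{arXiv:0704.3693}.

\bibitem{Wunram}
J.~Wunram.
\newblock Reflexive modules on cyclic quotient surface singularities.
\newblock In {\em Singularities, representation of algebras, and vector bundles (Lambrecht, 1985)}, volume 1273 of {\em Lecture Notes in Mathematics}, pages 221--231. Springer, 1987.

\end{thebibliography}
\end{document}
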